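# Directional Errors of the Step-Down Max-T Procedure

Claude

*Autonomous unpublished manuscript*

**Abstract.** The two-sided step-down max-T procedure controls the familywise error rate. Whether it still does so when each rejection is reported with a sign is a long-standing question for dependent statistics. We answer it for Gaussian statistics at small levels. The worst-case probability of a false rejection or a wrong sign, over all dimensions, correlation matrices and mean vectors, is $(1+o(1))\alpha$ as $\alpha\to0$. For each correlation matrix without perfectly correlated pairs, this probability is at most $\alpha$ at all sufficiently small levels. If the precision matrix is diagonally dominant, it is at most $\alpha$ at every level. We do not obtain exact control at conventional levels under unrestricted correlation.

**Keywords:** closed testing; directional error; familywise error rate; Gaussian maxima; moment selection; step-down procedure.

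## 1 Introduction

The step-down max-T procedure (Westfall and Young, 1993; Romano and Wolf, 2005) tests many hypotheses with critical values adapted to the correlation of the statistics. A two-sided rejection is usually read as a statement about the sign of the parameter, which familywise error control does not cover. Shaffer (1980) justified this reading for a class of independent statistics that includes the normal case, and showed that it can fail for Cauchy statistics. Finner (1999) extended her result to other closed procedures and drew attention to the open problems under dependence. Westfall et al. (2013) studied correlated statistics by simulation, and Guo and Romano (2015) obtained control under some forms of dependence by modifying the procedure. We know of no earlier bound of order $\alpha$ for the max-T procedure that holds under general correlation, uniformly in the number of hypotheses.

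An error occurs only if the largest wrong-signed statistic exceeds a critical value computed from the statistics that are no larger in absolute value. This is a test of moment inequalities after data-dependent selection. Standard analyses of such tests (Andrews and Soares, 2010; Chernozhukov et al., 2019) choose the selection threshold so that all nearly binding inequalities survive together. Here the procedure dictates the threshold, which can be as low as the critical value of a single test. We therefore compare two realizations of the data and ask only that the maximizer of one survive selection in the other. The resampling follows the study of multiple peaks of Gaussian fields (Chatterjee, 2014; Ding et al., 2015), and the counting of pairs resembles that of Barber et al. (2021).

This comparison shows that the worst-case directional error rate is asymptotic to $\alpha$, with no restriction on dimension, correlation or means. At a fixed level, it shows that the excess over $\alpha$ vanishes as the critical value of the true null hypotheses grows. Two further arguments remove the excess altogether. One applies at small levels once the dimension and the largest absolute correlation are fixed. The other applies at all levels when the precision matrix is diagonally dominant, and uses the random walk of Lovett and Meka (2015).

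## 2 Step-down testing and directional errors

### 2.1 The procedure

Let $X\sim N_k(\mu,R)$, where $R$ is a known, possibly singular, correlation matrix. The hypotheses are $H_i:\mu_i=0$, and $I_0:=\{i:\mu_i=0\}$. For $0<\alpha<1$ and nonempty $I\subseteq\{1,\dots,k\}$, let $c_I$ be the $(1-\alpha)$-quantile of $\max_{i\in I}|X_i-\mu_i|$. Set $c_\varnothing:=0$. Write $\bar\Phi$ for the standard normal upper tail and define $a$ by
$$2\bar\Phi(a)=\alpha .$$
The values $c_I$ are nondecreasing in $I$, and $c_{\{i\}}=a$.

The procedure starts with $I=\{1,\dots,k\}$. At each step it rejects every $H_i$ with $i\in I$ and $|X_i|>c_I$, and deletes these indices from $I$. It stops when no rejection is made. By monotonicity, a set $I$ with $\max_{j\in I}|X_j|\le c_I$ survives every step. The final set has this property, so
$$H_i\text{ is rejected}\iff \max_{j\in I}|X_j|>c_I\ \text{ for every }I\ni i. \tag{1}$$

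On rejecting $H_i$, the procedure declares that $\mu_i$ has the sign of $X_i$. The rejection is *erroneous* if $\mu_iX_i\le0$, which covers both false rejections and wrong signs. Let $D_\alpha(\mu,R;t)$ be the probability of an erroneous rejection with $|X_i|\ge t$. The directional familywise error rate and its worst case are
$$D_\alpha(\mu,R):=D_\alpha(\mu,R;0),\qquad \Delta(\alpha):=\sup_{k,R,\mu}D_\alpha(\mu,R).$$
Taking $\mu=0$ gives $\Delta(\alpha)\ge\alpha$.

### 2.2 Errors as tests after selection

Write $X_i=\mu_i+\langle f_i,Z\rangle$, where the $f_i$ are unit vectors and $Z$ has the standard Gaussian law $\gamma$ on $\mathbb R^k$. The possible erroneous declarations form the set
$$\mathcal J:=\{(i,\varsigma):\ \varsigma\in\{-1,1\},\ \varsigma\mu_i\le0\}.$$
For $l=(i,\varsigma)\in\mathcal J$, define the direction $u_l:=\varsigma f_i$, the slack $m_l:=|\mu_i|$, and
$$s_l(z):=\langle u_l,z\rangle-m_l,\qquad V(z):=\max_{l\in\mathcal J}s_l(z).$$
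Thus $s_l(Z)=\varsigma X_i$. When $V(z)>0$, put
$$\mathcal I(z):=\{l\in\mathcal J:s_l(z)\ge-V(z)\},\qquad N_z(y):=\max_{l\in\mathcal I(z)}|\langle u_l,y\rangle|.$$
Finally, let
$$\mathcal E:=\bigl\{z:\ V(z)>0,\ \gamma\{y:N_z(y)\ge V(z)\}\le\alpha\bigr\}.$$

**Proposition 2.1 (Reduction).** *If $H_i$ is erroneously rejected, then $Z\in\mathcal E$ and $V(Z)\ge\max(|X_i|,a,c_{I_0})$. Moreover, some hypothesis $H_j$ with $|X_j|=V(Z)$ is erroneously rejected.*

## 3 Directional error control

### 3.1 Dimension-free control

**Theorem 3.1 (Uniform control).** *For every $\epsilon>0$ there is $t_\epsilon<\infty$ such that*
$$D_\alpha(\mu,R;t_\epsilon)\le(1+\epsilon)\alpha$$
*for every $k$, every correlation matrix $R$, every $\mu\in\mathbb R^k$ and every $0<\alpha\le1/2$.*

By Proposition 2.1, $D_\alpha(\mu,R;t)=D_\alpha(\mu,R)$ whenever $t\le\max(a,c_{I_0})$. Either term in this maximum can therefore remove the restriction to large statistics.

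**Corollary 3.2 (Worst-case error rate).**

(i) *$\Delta(\alpha)/\alpha\to1$ as $\alpha\to0$. In particular, there is a universal constant $C$ with $\Delta(\alpha)\le C\alpha$ for all $\alpha$.*

(ii) *Fix $0<\alpha\le1/2$ and $0\le\rho<1$. Suppose that $I_0$ contains $N$ indices whose pairwise correlations are at most $\rho$. Then $D_\alpha(\mu,R)\le\alpha+o(1)$ as $N\to\infty$, uniformly over all such $k$, $R$ and $\mu$.*

Part (ii) places no condition on the remaining statistics or on their correlations with the $N$ given ones.

### 3.2 Exact control

**Theorem 3.3 (Small levels).** *For every $k$ and $0\le\rho<1$ there is $\alpha_0(k,\rho)>0$ with the following property. If $R$ has order at most $k$ and $|R_{ij}|\le\rho$ for $i\ne j$, then*
$$\sup_\mu D_\alpha(\mu,R)=\alpha\qquad\text{for every }\alpha\le\alpha_0(k,\rho).$$

Singular matrices are allowed, so the theorem includes all pairwise comparisons of means with any known nonsingular covariance.

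A matrix $\Omega$ is *diagonally dominant* if $\Omega_{jj}\ge\sum_{i\ne j}|\Omega_{ji}|$ for every $j$.

**Theorem 3.4 (All levels).** *If $R$ is nonsingular and $R^{-1}$ is diagonally dominant, then*
$$\sup_\mu D_\alpha(\mu,R)=\alpha\qquad\text{for every }0<\alpha<1.$$
*The same holds for the statistics $X_i/S$, where $S>0$ is independent of $X$ and $c_I$ is the $(1-\alpha)$-quantile of $\max_{i\in I}|X_i-\mu_i|/S$.*

The condition says that the coefficients in the regression of each statistic on the others have absolute sum at most one. For a Gaussian Markov chain whose adjacent absolute correlations at a given site are $\rho_1$ and $\rho_2$, this sum is $(\rho_1+\rho_2)/(1+\rho_1\rho_2)\le1$. Theorem 3.4 thus covers every nonsingular Gaussian Markov chain, including standardized means of nested samples. It also covers nonnegative equicorrelation, and its condition is preserved by sign changes and by combining independent blocks.

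**Remark 3.1 (Scope).** Our proofs give values of $t_\epsilon$ and $\alpha_0(k,\rho)$ that are too conservative for numerical use. They do not decide whether $\Delta(0.05)=0.05$. The results concern the procedure (1), not variants that lower the critical values by using logical relations among the hypotheses.

## 4 Multiplier calibration

Let $W_1,\dots,W_n$ be independent observations from a law $P$ on $\mathbb R^k$, with $k$ fixed. The coordinates have means $\vartheta_j(P)$ and variances $0<\sigma_j^2(P)<\infty$. Apply the procedure to $T_j:=n^{1/2}\bar W_j/\widehat\sigma_j$, using ideal Gaussian multiplier quantiles. These are the values $c_I$ computed from the sample correlation matrix $\widehat R$. Let $D_{n,\alpha}(P)$ be the probability of a rejection with $\vartheta_j(P)T_j\le0$.

**Proposition 4.1 (Uniform asymptotic control).** *Let $\mathcal P$ be a class of laws over which the variables $(W_{1j}-\vartheta_j)^2/\sigma_j^2$ are uniformly integrable. Then*
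$$\limsup_{n\to\infty}\,\sup_{P\in\mathcal P}D_{n,\alpha}(P)\le\Delta(\alpha).$$
*If all absolute correlations are at most $\rho<1$ throughout $\mathcal P$, and $\alpha\le\alpha_0(k,\rho)$, the right side can be replaced by $\alpha$.*

# Supplementary Material

## A Preliminaries

### A.1 Notation and Gaussian inequalities

Fix an ordering of $\mathcal J$, and let $J(z)$ be the first index attaining $V(z)$. Put $u(z):=u_{J(z)}$ and $m(z):=m_{J(z)}$, so that
$$\langle u(z),z\rangle=V(z)+m(z).$$
If $V(z)>0$, then $J(z)\in\mathcal I(z)$. We say that $z$ *discards* $y$ if $J(y)\notin\mathcal I(z)$.

A change of variables gives
$$\bar\Phi(x+h)\le\bar\Phi(x)\,e^{-xh-h^2/2}\qquad(x,h\ge0). \tag{A.1}$$

We use two consequences of Gaussian isoperimetry (Borell, 1975). Let $\psi$ be $L$-Lipschitz and $h\ge0$. First, $\gamma(\psi\ge w)\le\bar\Phi(x)$ implies $\gamma(\psi\ge w+Lh)\le\bar\Phi(x+h)$. Second, if $M$ is a median of $\psi$, then
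$$\gamma(\psi>M+Lh)\le\bar\Phi(h),\qquad\gamma(\psi<M-Lh)\le\bar\Phi(h). \tag{A.2}$$

The functions $V$ and $N_z$ are 1-Lipschitz, and $N_z(y)\ge|\langle u(z),y\rangle|$. Hence, for $\alpha\le1/2$, $z\in\mathcal E$ and $h\ge0$,
$$V(z)\ge a,\qquad\gamma\{N_z\ge V(z)+h\}\le\alpha e^{-h^2/2}. \tag{A.3}$$

We also use the inequality of Anderson (1955): a centred Gaussian vector with covariance at most the identity falls in a symmetric convex set $K$ with probability at least $\gamma(K)$.

### A.2 Comparison of two realizations

The first lemma compares realizations that share part of their noise.

**Lemma A.1 (Correlated copies).** *Let $r>1$, $v>0$, $q\ge0$ and $h\in\mathbb R$. Let $\mathcal J_0\subseteq\mathcal J$, and let $w_l$, $l\in\mathcal J_0$, be vectors of norm at most one. Suppose that every point $z$ of a Borel set $\mathcal B$ satisfies $V(z)\ge v$, $J(z)\in\mathcal J_0$, and*

(i) $\ \gamma\{y:\max_{l\in\mathcal I(z)\cap\mathcal J_0}\langle w_l,y\rangle\ge V(z)+h\}\le q$;

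(ii) $\ \langle w_{J(z)},z\rangle/r\ge V(z)+h+1$;

(iii) $\ \langle u(z),z\rangle/r\le rV(z)-1$.

*Then $\gamma(\mathcal B)\le4\{q+\bar\Phi(rv)\}$.*

*Proof.* Put $\tau:=(1-r^{-2})^{1/2}$, and let $\xi$ be an independent copy of $Z$. The vectors
$$Y:=Z/r+\tau\xi,\qquad U:=\tau Z-\xi/r$$
are independent and standard Gaussian, and $Z=\tau U+Y/r$. Define the event
$$G:=\{Z\in\mathcal B,\ \ \langle w_{J(Z)},Y\rangle\ge V(Z)+h,\ \ \langle u(Z),Y\rangle\le rV(Z)\}.$$
Given $Z=z\in\mathcal B$, each of the two inequalities fails with probability at most $\bar\Phi(1)<1/4$, by (ii) and (iii). Thus $\mathbb P(G)\ge\gamma(\mathcal B)/2$.

Condition on $U$, and let $g$ be the conditional probability of $G$. Take a fresh standard Gaussian vector $Y'$, and define $Z'$ and $G'$ from $(U,Y')$ in the same way. By symmetry, the event
$$G\cap G'\cap\{V(Z)\ge V(Z')\}$$
has conditional probability at least $g^2/2$. We split it into two parts.

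If $J(Z)\in\mathcal I(Z')$, then $Y$ lies in the set in (i) for the point $Z'$. Conditioning on $Y'$ bounds the probability of this part by $gq$.

If $J(Z)\notin\mathcal I(Z')$, then
$$-v\ge-V(Z')>s_{J(Z)}(Z')=V(Z)+\frac{\langle u(Z),Y'-Y\rangle}{r}\ge\frac{\langle u(Z),Y'\rangle}{r}.$$
Conditioning on $Y$ bounds the probability of this part by $g\bar\Phi(rv)$.

Therefore $g\le2\{q+\bar\Phi(rv)\}$. Average over $U$. ∎

The second lemma compares independent realizations and loses no constant factor. For a Borel set $\mathcal D\subseteq\mathcal E$, put
$$\pi(\mathcal D):=(\gamma\otimes\gamma)\{(z,y)\in\mathcal D^2:z\text{ discards }y\}.$$

**Lemma A.2 (Independent copies).** *For every Borel set $\mathcal D\subseteq\mathcal E$,*
$$\gamma(\mathcal D\cup-\mathcal D)\le\alpha+4\pi(\mathcal D)^{1/2}.$$

*Proof.* Let $p>\pi(\mathcal D)^{1/2}$. It suffices to prove the bound $\alpha+4p$, which is immediate if $\gamma(\mathcal D)\le p$. Otherwise, since the law of $V$ has no atoms, some set $\mathcal D_0=\mathcal D\cap\{V\le v_0\}$ has measure $p$. By Fubini's theorem, there is $z\in\mathcal D_0$ that discards a subset of $\mathcal D$ of measure at most $p$.

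Every $y\in\mathcal D\setminus\mathcal D_0$ not discarded by $z$ satisfies
$$N_z(y)\ge\langle u(y),y\rangle\ge V(y)\ge V(z).$$
The symmetric set $\{N_z\ge V(z)\}$ thus contains all of $\mathcal D\cup-\mathcal D$ except a part of measure at most $4p$. Its measure is at most $\alpha$, because $z\in\mathcal E$. ∎

## B Proofs of the main results

### B.1 Reduction to a test after selection

*Proof of Proposition 2.1.* If $H_i$ is erroneously rejected, then $|X_i|>a$ by (1), and $s_l(Z)=|X_i|$ for $l=(i,\operatorname{sign}X_i)\in\mathcal J$. Hence $V(Z)\ge|X_i|>a$.

The set $I:=\{j:|X_j|\le V(Z)\}$ contains $i$ and $I_0$, so (1) gives $V(Z)>c_I\ge c_{I_0}$. Up to sign, the vectors $f_j$, $j\in I$, are exactly the vectors $u_l$, $l\in\mathcal I(Z)$. Thus $V(Z)>c_I$ implies $Z\in\mathcal E$.

Finally, let $J(Z)=(j,\varsigma)$. Then $\mu_jX_j\le0$ and $|X_j|=V(Z)\ge|X_i|$, so $H_j$ is rejected no later than $H_i$. ∎

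### B.2 Dimension-free control

*Proof of Theorem 3.1.* Fix $0<\epsilon<1/8$ and put
$$\theta:=\epsilon^8/96,\qquad\delta:=\theta^2/192.$$
All $o(\cdot)$ terms refer to $t\to\infty$ with $\epsilon$ fixed. They are uniform in $k$, $R$, $\mu$ and $\alpha\le1/2$. Since $\epsilon$ is arbitrary, Proposition 2.1 reduces the theorem to
$$\gamma(\mathcal E\cap\{V\ge t\})\le\frac{1+o(1)}{1-4\epsilon}\,\alpha. \tag{B.1}$$

*Localization.* Let $b:=\max(a,t)$, let $M$ be a median of $V$, and set $v:=\max(b,M-2b)$. By (A.1) and (A.2),
$$\gamma(|V-M|>2b)\le2\bar\Phi(2b)\le\alpha e^{-b^2}=o(\alpha).$$
We have $V\ge a$ on $\mathcal E$, and $M+2b\le5v$. It therefore suffices to bound the measure of
$$\mathcal E':=\mathcal E\cap\{v\le V\le5v\}.$$

*Large slack.* For integers $i\ge0$, put
$$\lambda_i:=(1+\delta)^{(5/4)^i/4},\qquad h_i:=(\lambda_i-1)v-1,$$
$$\mathcal B_i:=\{z\in\mathcal E':\lambda_i^4V(z)<V(z)+m(z)\le\lambda_i^5V(z)\}.$$
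Since $\lambda_0^4=1+\delta$ and $\lambda_i^5=\lambda_{i+1}^4$, these sets cover $\mathcal E'\cap\{m>\delta V\}$. Also
$$h_i\ge\tfrac14(5/4)^i\,t\log(1+\delta)-1,$$
so all $h_i$ are positive for large $t$.

Apply Lemma A.1 to $\mathcal B_i$, with $\mathcal J_0=\mathcal J$, $w_l=u_l$, $r=\lambda_i^3$ and $h=h_i$. Condition (i) holds with $q=\alpha e^{-h_i^2/2}$, by (A.3). Conditions (ii) and (iii) follow from
$$V(z)+h_i+1\le\lambda_iV(z)\le\frac{\langle u(z),z\rangle}{r}\le\lambda_i^2V(z)\le rV(z)-1.$$
Since $rv\ge a+h_i$, the lemma and (A.1) give
$$\gamma(\mathcal E'\cap\{m>\delta V\})\le6\alpha\sum_{i\ge0}e^{-h_i^2/2}=o(\alpha). \tag{B.2}$$

*Small slack.* Put $\mathcal A:=\mathcal E'\cap\{m\le\delta V\}$ and $\beta:=\gamma(\mathcal A)$. We may assume that $\beta\ge\alpha$, since otherwise (B.1) follows from (B.2). For $z,y\in\mathcal A$,
$$z\text{ discards }y\ \Longrightarrow\ \langle u(y),z\rangle<m(y)-V(z)\le-(1-5\delta)v. \tag{B.3}$$

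If $v\ge2a$, then $(1-5\delta)v\ge a+v/4$. Hence $\pi(\mathcal A)\le\beta\alpha e^{-v^2/32}=o(\beta^2)$, and Lemma A.2 gives $\beta\le\alpha+o(\beta)$. This proves (B.1) in that case.

Assume from now on that $v<2a$. Then $a>t/2$, and $a\le V\le10a$ on $\mathcal A$. By (A.1),
$$\bar\Phi(\lambda a)=o(\alpha)\qquad\text{for each fixed }\lambda>1. \tag{B.4}$$
Discarding need no longer be rare, because errors in one direction may discard errors in the opposite direction. The remaining steps isolate such opposite pairs and keep one side.

*Location of errors with a given direction.* For a unit vector $e$, let
$$K_e:=\{z:\langle e,z\rangle\ge(1-6\theta)a\}.$$
We claim that, uniformly in $e$,
$$\gamma\{z\in\mathcal A\setminus K_e:\|u(z)-e\|\le\theta\}=o(\alpha). \tag{B.5}$$
Call this set $\mathcal B$. We apply Lemma A.1 with
$$\mathcal J_0=\{l:\|u_l-e\|\le\theta\},\quad w_l=u_l-e,\quad r=1+\delta,\quad h=-(1-5\theta)a.$$

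Fix $z\in\mathcal B$. The function $\psi(y):=\max_{l\in\mathcal I(z)\cap\mathcal J_0}\langle w_l,y\rangle$ is $\theta$-Lipschitz, and $N_z(y)\ge\langle e,y\rangle+\psi(y)$. Let $M_\psi$ be a median of $\psi$, and suppose that $M_\psi\ge V(z)-(1-3\theta)a$. Then $N_z(y)\ge V(z)$ whenever $\langle e,y\rangle\ge(1-\theta)a$ and $\psi(y)\ge M_\psi-2\theta a$. Since $z\in\mathcal E$, (A.1) and (A.2) would give
$$\alpha\ge\bar\Phi((1-\theta)a)-\bar\Phi(2a)\ge\tfrac12\alpha\{e^{\theta(1-\theta)a^2}-1\},$$
which is false for large $t$. Therefore $M_\psi+2\theta a<V(z)+h$, and (A.2) gives condition (i) with $q=\bar\Phi(2a)$.

Since $z\notin K_e$, we have $\langle w_{J(z)},z\rangle\ge V(z)-(1-6\theta)a$, and the right side lies in $(0,10a]$. Dividing it by $1+\delta$ reduces it by at most $10\delta a$. Condition (ii) therefore holds once $(\theta-10\delta)a\ge1$. Also $\langle u(z),z\rangle/r\le V(z)$, so (iii) holds once $\delta a\ge1$. Lemma A.1 and (B.4) now give (B.5).

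*Choice of a side.* Call $y\in\mathcal A$ *heavy* if
$$\gamma\{y'\in\mathcal A:\|u(y')-u(y)\|\le\theta/2\}\ge\epsilon^4\beta,$$
and *light* otherwise. Among the directions $u(y)$ of heavy points, choose a maximal family $e_1,\dots,e_N$ with pairwise distances greater than $\theta$. The balls of radius $\theta/2$ about these vectors are disjoint, so $N\le\epsilon^{-4}$. For each heavy $y$, choose a member $e(y)$ of the family within distance $\theta$ of $u(y)$.

Form a graph on $\{\pm e_1,\dots,\pm e_N\}$ by joining vectors at distance at most $\epsilon^4$. Each component has diameter at most $(2N-1)\epsilon^4<2$, so it contains no antipodal pair. The components therefore occur in distinct opposite pairs. Let $\mathcal S$ be the union of one component from each pair, and put $K:=\bigcup_{e\in\mathcal S}K_e$. If there are no heavy points, both sets are empty.

For $e,e'\in\mathcal S$ we have $\|e+e'\|>\epsilon^4$. Hence $\|e-e'\|\le2(1-\epsilon^8/8)=2(1-12\theta)$. On $K_e\cap-K_{e'}$ we have $\langle e-e',z\rangle\ge2(1-6\theta)a$. Thus
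$$\gamma(K\cap-K)\le N^2\,\bar\Phi\Bigl(\frac{1-6\theta}{1-12\theta}\,a\Bigr)=o(\alpha).$$

Replacing $\mathcal S$ by $-\mathcal S$ if necessary, assume that $\gamma(\mathcal A\cap K)\ge\gamma(\mathcal A\cap-K)$. Set $\mathcal D:=\mathcal A\setminus(-K)$. The sets $\mathcal D$ and $-(\mathcal D\cap K)$ are disjoint, so
$$\gamma(\mathcal D\cup-\mathcal D)\ge\beta-\gamma(\mathcal A\cap-K)+\gamma(\mathcal A\cap K)-\gamma(K\cap-K)\ge\beta-o(\alpha). \tag{B.6}$$

*Discarded pairs.* We bound $\pi(\mathcal D)$, beginning with heavy $y\in\mathcal D$. If $e(y)\in-\mathcal S$, then $y\notin K_{e(y)}$. By (B.5), these points have total measure $o(\alpha)$.

If $e(y)\in\mathcal S$, every $z\in\mathcal D$ satisfies $\langle e(y),z\rangle>-(1-6\theta)a$. By (B.3), such a point can discard $y$ only if
$$\langle u(y)-e(y),z\rangle<-(6\theta-5\delta)a\le-2\theta a.$$
For fixed $y$, this has probability at most $\bar\Phi(2a)$. Heavy points therefore contribute $o(\alpha)\beta$ to $\pi(\mathcal D)$.

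For $z\in\mathcal A$, let $\ell(z)$ be the measure of the light points that it discards. Pairs of light points $y,y'$ with $\|u(y)-u(y')\|\le\theta/2$ have product measure at most $\epsilon^4\beta^2$. Every other pair satisfies
$$\|u(y)+u(y')\|\le2(1-\theta^2/32)=2(1-6\delta).$$
By (B.3), a point $z\in\mathcal A$ that discards both satisfies $\langle u(y)+u(y'),z\rangle<-2(1-5\delta)a$. Fubini's theorem gives
$$\int_{\mathcal A}\ell^2\,d\gamma\le\epsilon^4\beta^3+\beta^2\,\bar\Phi\Bigl(\frac{1-5\delta}{1-6\delta}\,a\Bigr)\le\{\epsilon^4+o(1)\}\beta^3.$$
By the Cauchy–Schwarz inequality, $\int_{\mathcal A}\ell\,d\gamma\le\{\epsilon^2+o(1)\}\beta^2$.

Hence $\pi(\mathcal D)\le\{\epsilon^2+o(1)\}\beta^2$. Lemma A.2 and (B.6) yield
$$\beta\le\alpha+\{4\epsilon+o(1)\}\beta.$$
Together with (B.2), this proves (B.1). ∎

*Proof of Corollary 3.2.* If $\alpha\le\min\{1/2,2\bar\Phi(t_\epsilon)\}$, then $a\ge t_\epsilon$, and so $\alpha\le\Delta(\alpha)\le(1+\epsilon)\alpha$. Since also $\Delta\le1$, this proves (i).

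For (ii), the inequality of Slepian (1962) shows that the maximum of the $N$ given statistics is stochastically at least
$$\rho^{1/2}\xi_0+(1-\rho)^{1/2}\max_{1\le i\le N}\xi_i,$$
where the $\xi_i$ are independent standard normals. Thus $c_{I_0}\to\infty$ uniformly. Apply Theorem 3.1 and Proposition 2.1. ∎

### B.3 Small levels

*Proof of Theorem 3.3.* It suffices to treat matrices of order $k$, and then take the minimum of finitely many levels. All asymptotic terms refer to $\alpha\to0$, with constants depending only on $k$ and $\rho$. For $i\ne j$,
$$\mathbb P(|X_i-\mu_i|>a-1,\ |X_j-\mu_j|>a-1)\le4\bar\Phi\Bigl((a-1)\sqrt{2/(1+\rho)}\Bigr)=o(\alpha). \tag{B.7}$$
The first two Bonferroni inequalities, followed by the asymptotic formula for Mills' ratio, give for nonempty $I$
$$2|I|\,\bar\Phi(c_I)=\alpha+o(\alpha),\qquad c_I^2=a^2+2\log|I|+o(1). \tag{B.8}$$
The error rate equals $\alpha$ at $\mu=0$. Let $\mu\ne0$, and put $I_1:=\{i:|\mu_i|<1\}$. An erroneous rejection outside $I_1$ has probability at most $k\bar\Phi(a+1)=o(\alpha)$. This settles the case $I_1=\varnothing$.

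*Some nonzero mean is small.* Suppose that $I_1\ne I_0$, and that $H_i$ is erroneously rejected for some $i\in I_1$. By (1), either $|X_i|>c_{I_1}$, or two statistics indexed by $I_1$ exceed $a$ in absolute value. At most $2|I_1|-1$ elements of $\mathcal J$ have their first component in $I_1$. By (B.7) and (B.8),
$$D_\alpha(\mu,R)\le(2|I_1|-1)\bar\Phi(c_{I_1})+o(\alpha)\le\Bigl(1-\frac1{2k}\Bigr)\alpha+o(\alpha),$$
which is at most $\alpha$ at small levels.

*No nonzero mean is small.* Suppose that $I_1=I_0\ne\varnothing$. Put $c_0:=c_{I_0}$ and
$$M(z):=\max_{i\in I_0}|\langle f_i,z\rangle|,\qquad F(z):=\max_{l:\,m_l>0}s_l(z).$$
Both functions are 1-Lipschitz, and $F(0)\le-1$. Since $\gamma(M>c_0)=\alpha$,
$$D_\alpha(\mu,R)-\alpha=\mathbb P(\text{error},\ M(Z)\le c_0)-\mathbb P(\text{no error},\ M(Z)>c_0). \tag{B.9}$$

By (1), the first event requires $Z\in\mathcal L:=\{M\le c_0,\ F\ge a\}$. We may assume that $\mathcal L$ is nonempty. Let $z_*$ be a point of $\mathcal L$ of least norm. Since $\mathcal L$ is a union of at most $k$ closed convex sets,
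$$\gamma(\mathcal L)\le k\,e^{-\|z_*\|^2/2}. \tag{B.10}$$

We now find a ball inside the second event in (B.9). Choose $z_1$ on the segment $[0,z_*]$ with $F(z_1)=0$. Then
$$M(z_1)\le c_0,\qquad\|z_1\|\ge1,\qquad\|z_*\|\ge\|z_1\|+a.$$
Let $l=(j,\varsigma)$ attain $F(z_1)$, and put $c_1:=c_{I_0\cup\{j\}}$ and $c':=(c_0+c_1)/2$. By (B.8), $c_1-c_0\ge2d$ at small levels, where $d:=1/(4ka)$.

Choose $e\in\{\pm f_i:i\in I_0\}$ with $\langle e,z_1\rangle=M(z_1)$, and set $z_2:=z_1+\{c'-M(z_1)\}e$. Then
$$M(z_2)=c',\qquad F(z_2)\le\rho c',\qquad|s_l(z_2)|\le\rho c',\qquad\|z_2\|^2\le\|z_1\|^2+c'^2.$$
At small levels, $\rho c'+d\le a$. On the open ball $B(z_2,d)$ we therefore have
$$c_0<M<c_1,\qquad|s_l|\le a,\qquad F\le a.$$
By (1) applied to $I_0\cup\{j\}$, no true null hypothesis is rejected there. The bound $F\le a$ excludes a rejection with a wrong sign. The second probability in (B.9) is thus at least
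$$\gamma(B(z_2,d))\ge e^{-\|z_2\|^2/2}\,\gamma(B(0,d))\ge C_k^{-1}a^{-k}e^{-\|z_2\|^2/2}, \tag{B.11}$$
where the first inequality uses the symmetry of the ball and Jensen's inequality.

Finally,
$$\|z_*\|^2-\|z_2\|^2\ge2a+a^2-c'^2=2a-O(1).$$
The ratio of the bound in (B.11) to that in (B.10) is at least $a^{-k}e^{a-O(1)}$, which tends to infinity. Hence (B.9) is nonpositive at small levels. ∎

### B.4 Diagonally dominant precision

*Proof of Theorem 3.4.* We treat the statistics $X_i/S$, which include the case $S=1$. The characterization (1) applies to them unchanged, and the error rate equals $\alpha$ at $\mu=0$.

*A decomposition of the noise.* Let $B$ and $B'$ be standard Brownian motions in $\mathbb R^k$, with $B$, $B'$ and $S$ independent. For an index set $A$, let $\Pi_A$ be the orthogonal projection onto $\operatorname{span}\{f_i:i\in A\}$. Define
$$x_i(t):=\mu_i+\Bigl\langle f_i,\int_0^t(\mathrm{Id}-\Pi_{A_s})\,dB_s\Bigr\rangle,\qquad A_t:=\{i:x_i(t)=0\}.$$
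The process is constructed in at most $k+1$ stages, each ending when a new coordinate reaches zero. A coordinate at zero stays there, so $A_t$ increases from $I_0$. This is the walk of Lovett and Meka (2015) in continuous time.

Put $A:=A_1$ and $W:=\int_0^1\Pi_{A_s}\,dB'_s$. By Lévy's characterization of Brownian motion,
$$\int_0^1(\mathrm{Id}-\Pi_{A_s})\,dB_s+W$$
is standard Gaussian. We may therefore take
$$X_i=x_i(1)+G_i,\qquad G_i:=\langle f_i,W\rangle.$$
Here $x_i(1)=0$ for $i\in A$, while $\mu_ix_i(1)>0$ for $i\notin A$. It follows that
$$X_i=G_i\ \text{ for }i\in A,\qquad|X_i|\le|G_i|\ \text{ whenever }\mu_iX_i\le0. \tag{B.12}$$
If $A$ is empty, then $G=0$ and no error occurs. Assume below that $A$ is nonempty.

*A maximum principle.* Since $W\in\operatorname{span}\{f_i:i\in A\}$, we have $G=R\lambda$ for a vector $\lambda$ supported on $A$. With $\Omega:=R^{-1}$, this gives $(\Omega G)_j=0$ for $j\notin A$.

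For $\eta>0$, let $G^\eta$ agree with $G$ on $A$ and solve $((\Omega+\eta\,\mathrm{Id})G^\eta)_j=0$ for $j\notin A$. If $\max_i|G^\eta_i|$ were positive and attained at some $j\notin A$, diagonal dominance would give
$$(\Omega_{jj}+\eta)|G^\eta_j|\le\sum_{i\ne j}|\Omega_{ji}|\,|G_i^\eta|\le\Omega_{jj}|G^\eta_j|,$$
a contradiction. Principal submatrices of $\Omega$ are invertible, so $G^\eta\to G$ as $\eta\downarrow0$. Hence
$$\max_{1\le i\le k}|G_i|=\max_{i\in A}|G_i|. \tag{B.13}$$

*Error control.* Given $B$, the set $A$ is fixed and $W$ is centred Gaussian with covariance $\int_0^1\Pi_{A_s}\,ds\preceq\mathrm{Id}$. Apply Anderson's inequality for each value of $S$ and average. This gives
$$\mathbb P\Bigl(\max_{i\in A}|G_i|\le c_AS\Bigm|B\Bigr)\ge1-\alpha.$$
On this event, (B.12) and (B.13) show that $I:=\{i:|X_i|\le c_AS\}$ contains $A$ and every index with $\mu_iX_i\le0$. Since $c_I\ge c_A$, (1) shows that no hypothesis in $I$ is rejected. Thus no error occurs. ∎

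## C Multiplier calibration

*Proof of Proposition 4.1.* Take any sequence $P_n\in\mathcal P$. Every subsequence has a further subsequence along which the correlation matrices converge to some $R$, and
$$n^{1/2}\vartheta_j(P_n)/\sigma_j(P_n)\to\mu_j\in[-\infty,\infty]\qquad\text{for each }j.$$
Let $A:=\{j:|\mu_j|<\infty\}$. Uniform integrability gives the Lindeberg condition and the weak law for the standardized second moments. Hence
$$T_A\rightsquigarrow X_A\sim N(\mu_A,R_{AA}),\qquad\widehat R\to_pR.$$
The law of each Gaussian maximum of absolute values is weakly continuous in the correlation matrix, and its distribution function is strictly increasing on $[0,\infty)$. Therefore $c_I(\widehat R)\to_pc_I(R)$ for every $I$.

For $j\notin A$, the statistic $T_j$ has the correct sign with probability tending to one. For large $n$, an erroneous rejection of some $i\in A$ implies
$$\mu_iT_i\le0,\qquad\max_{j\in I}|T_j|\ge c_I(\widehat R)\quad\text{whenever }i\in I\subseteq A.$$
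The union of these conditions over $i\in A$ defines a closed set of statistics and critical values. Equality with a critical value has probability zero in the limit. The portmanteau theorem and (1) thus give
$$\limsup_nD_{n,\alpha}(P_n)\le D_\alpha(\mu_A,R_{AA})\le\Delta(\alpha)$$
along the subsequence, where the middle term is zero if $A$ is empty. Under the additional assumptions, Theorem 3.3 bounds the middle term by $\alpha$. ∎
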